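\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title[Nearly Gorenstein monomial curves in $\mathbb A^5$]{The type of nearly Gorenstein monomial curves in $\mathbb A^5$ that are not almost Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13H10, 20M14, 20M25}
\keywords{Nearly Gorenstein ring, almost Gorenstein ring, 5-generated numerical semigroup, Cohen-Macaulay type}

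\begin{document}

\begin{abstract}
We prove that a nearly Gorenstein monomial curve in $\mathbb A^5$ which is not almost Gorenstein has Cohen-Macaulay type at most $4$. The bound is sharp, and it settles a question of Moscariello and Strazzanti for these curves. It follows that every nearly Gorenstein numerical semigroup with five generators satisfies Wilf's conjecture. We also show that an almost Gorenstein monomial curve of embedding dimension five and type $t$ needs at least $3t-2$ equations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a positively graded Cohen-Macaulay algebra over a field $k$, with canonical module $\omega_R$ and homogeneous maximal ideal $\mathfrak m$. The images of all the homomorphisms $\omega_R\to R$ generate an ideal, the trace of $\omega_R$, which is the whole ring exactly when $R$ is Gorenstein. Following Herzog, Hibi and Stamate \cite{HHS}, the ring $R$ is nearly Gorenstein when this ideal contains $\mathfrak m$. In dimension one this class contains the almost Gorenstein rings of Barucci and Fr\"oberg \cite{BF}. Since Gorenstein rings are those of Cohen-Macaulay type one, it is natural to ask how large the type can be in the two classes.

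We consider this problem for affine monomial curves, that is, for the rings $k[S]$ where $S$ is a numerical semigroup. One says that $S$ is nearly Gorenstein, or almost symmetric, when $k[S]$ is nearly Gorenstein, or almost Gorenstein. We write $t(S)$ for the type and $\nu$ for the embedding dimension.

For arbitrary semigroups the type is already unbounded when $\nu=4$, see \cite{FGH}. In this embedding dimension Moscariello \cite{M1} proved that $t(S)\leq 3$ if $S$ is almost symmetric, and the main theorem of Moscariello and Strazzanti \cite[Theorem 2.4]{MS1} gives the same bound for the remaining nearly Gorenstein semigroups. For $\nu=5$ they asked whether a nearly Gorenstein semigroup always has $t(S)\leq 5$, with equality only in the almost symmetric case \cite[Question 4.2]{MS1}; the question also appears in the survey \cite{MSa}. The bounds obtained afterwards are far from these values: $473$ for almost symmetric semigroups \cite{M2}, and $40$ for the other nearly Gorenstein semigroups \cite{MS2}.

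Our main result replaces $40$ with the optimal constant:
\begin{quote}
\emph{If $S$ is nearly Gorenstein, not almost symmetric, and $\nu=5$, then $t(S)\leq 4$.}
\end{quote}
So the inequality $t(S)\leq\nu-1$ of \cite{MS1} persists for these semigroups in embedding dimension five, while it is known to fail in embedding dimension six. For almost symmetric semigroups with $\nu=5$ we obtain the expected bound $t(S)\leq 5$ when $S$ has more than one NG-vector or at most $15$ minimal relations. We do not prove it for all of them, and that part of the question remains open.

The starting point is a translate of the canonical ideal that lies in $S$ and contains two minimal generators. Its existence comes from \cite{MS1}, and Zhang \cite{Z} used it to find the Betti numbers when $\nu=4$. We show that, if the type is at least five, the nearly Gorenstein condition at the other three generators produces an involution on most of the pseudo-Frobenius numbers. We then bound its orbits by looking at the elements $f+n$, with $f$ a pseudo-Frobenius number and $n$ a generator, that are multiples of a single generator. The idea of counting such elements is due to Moscariello \cite{M1}, and was developed further by Herzog and Watanabe \cite{HW}.

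Section 1 contains the notation and a bound for the type that holds in every embedding dimension, Proposition \ref{antichain}. The main result is Theorem \ref{main} in Section 2, where we also discuss its sharpness and deduce Wilf's conjecture for nearly Gorenstein semigroups with five generators. Section 3 compares the type of an almost symmetric semigroup with the number of its relations, and Section 4 lists two questions.

\section{Preliminaries and canonical numbers}

A numerical semigroup is a submonoid $S$ of $\mathbb N$ with finite complement. Its set of minimal generators is $\G(S)=\{n_1<\dots<n_\nu\}$, and we always assume $\nu\geq 3$. We put $M(S)=S\setminus\{0\}$ and $\F(S)=\max(\mathbb Z\setminus S)$. The pseudo-Frobenius numbers of $S$ are the elements of
\[
\PF(S)=\{f\in\mathbb Z\setminus S \mid f+M(S)\subseteq S\},
\]
and $t(S)=|\PF(S)|$. The canonical ideal is $K(S)=\{a\in\mathbb Z\mid \F(S)-a\notin S\}$; it is generated by the integers $\F(S)-f$ with $f\in\PF(S)$. The semigroup $S$ is almost symmetric when $M(S)+K(S)=M(S)$.

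We write $u\leq_S v$ when $v-u\in S$, and \emph{incomparable} always refers to this partial order. A factorization of $s\in S$ is an expression of $s$ as a sum of minimal generators. The \emph{support} of $s$ is
\[
\supp(s)=\{n\in\G(S)\mid n\leq_S s\},
\]
the set of generators that occur in at least one factorization of $s$.

The following facts will be used repeatedly. Distinct pseudo-Frobenius numbers are incomparable. If $f\in\PF(S)$ and $n\in\G(S)$, then
\begin{equation}\label{basic}
f+n\in M(S),\qquad n\notin\supp(f+n),\qquad n\in\supp(f+n+s)\ \text{ for all } s\in M(S).
\end{equation}
Here $f+n\neq 0$ because otherwise $m-n=f+m\in S$ for every other generator $m$.

An \emph{NG-vector} for $S$ is a vector $(f_1,\dots,f_\nu)\in\PF(S)^\nu$ such that $n_i+f_i-f\in S$ for all $i$ and all $f\in\PF(S)$. We need the following results of Moscariello and Strazzanti.

\begin{proposition}[{\cite[Propositions 1.1 and 1.3]{MS1}}]\label{known}
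Let $S$ be a numerical semigroup.
\begin{enumerate}
\item $S$ is nearly Gorenstein if and only if it has an {\rm NG}-vector. It is almost symmetric if and only if $(\F(S),\dots,\F(S))$ is an {\rm NG}-vector.
\item Every {\rm NG}-vector has $f_1=\F(S)$. If $i$ is the first index with $f_i\neq \F(S)$, then $f_i+n_i=\F(S)+n_l$ for some $l<i$.
\end{enumerate}
\end{proposition}

It is convenient to work with the sums $f_i+n_i$ one at a time.

\begin{definition}
An integer $b$ is a \emph{canonical number} of $S$ if $b-f\in S$ for every $f\in\PF(S)$ and the set
\[
G_b=\{n\in\G(S)\mid b-n\in\PF(S)\}
\]
is not empty. Once $b$ is fixed, we write $w_f=b-f$ for $f\in\PF(S)$.
\end{definition}

In other words, the translate $b-\F(S)+K(S)$ lies in $S$, its generators are the $w_f$, and $G_b$ consists of the $w_f$ that are minimal generators of $S$. A vector in $\PF(S)^\nu$ is an NG-vector exactly when all the sums $f_i+n_i$ are canonical numbers.

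\begin{lemma}\label{elementary}
Let $b$ be a canonical number of $S$.
\begin{enumerate}
\item The elements $w_f$ belong to $M(S)$, they are pairwise incomparable, and $w_f\not\leq_S b$.
\item If $n\in G_b$, then $n\not\leq_S b$, and $n\in\supp(w_f)$ only if $w_f=n$.
\item If $n\in\supp(w_f)$, then $f+n\leq_S b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G_b\neq\emptyset$, we have $b\in S$, and so $w_f\neq 0$. The rest of (1) follows from $w_f-w_g=g-f$ and $b-w_f=f\notin S$. Statement (2) is a special case of (1), because $n=w_{b-n}$. Finally, $b-(f+n)=w_f-n$, which gives (3).
\end{proof}

By (2), the generators in $G_b$ do not occur in the remaining elements $w_f$. The next proposition removes one more generator.

\begin{proposition}\label{antichain}
Let $b$ be a canonical number of $S$, let $I\subseteq G_b$ and let $n\in\G(S)\setminus I$. Then $S$ contains $t(S)-|I|$ pairwise incomparable elements whose supports are disjoint from $I\cup\{n\}$.
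\end{proposition}

\begin{proof}
There are $t(S)-|I|$ pseudo-Frobenius numbers $f$ with $w_f\notin I$. For each of them set
\[
e_f=\begin{cases} w_f & \text{if } n\notin\supp(w_f),\\ f+n & \text{if } n\in\supp(w_f).\end{cases}
\]
In the first case $\supp(e_f)$ is disjoint from $I\cup\{n\}$ by Lemma \ref{elementary}(2). In the second case $e_f\leq_S b$, so its support is disjoint from $I$, and it does not contain $n$ by \eqref{basic}.

Let $f\neq g$. If $e_f$ and $e_g$ are of the same kind, their difference is $\pm(f-g)$, so they are incomparable. Suppose that $e_f=w_f$ is of the first kind and $e_g=g+n$ is of the second. Since $e_g\leq_S b$ and $w_f\not\leq_S b$, we have $e_f\not\leq_S e_g$; in particular $e_f\neq e_g$. If $e_g\leq_S e_f$, then $w_f=g+n+s$ with $s\in M(S)$. By \eqref{basic} this gives $n\in\supp(w_f)$, a contradiction.
\end{proof}

\begin{corollary}\label{codim2}
If $S$ has a canonical number $b$ with $|G_b|\geq\nu-2$, then $t(S)\leq\nu-1$.
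\end{corollary}

\begin{proof}
Apply Proposition \ref{antichain} with $|I|=\nu-2$. The elements that it provides are multiples of the only generator outside $I\cup\{n\}$, so there is at most one of them.
\end{proof}

\begin{remark}
If the first $j$ entries of an NG-vector are pairwise distinct, then $f_1+n_1=\dots=f_j+n_j$ by \cite[Proposition 2.8]{MS1}. Hence $t(S)\leq\nu-1$ as soon as $f_1,\dots,f_{\nu-2}$ are pairwise distinct. The case of $\nu-1$ distinct entries is \cite[Corollary 2.9]{MS1}.
\end{remark}

\section{On the type in embedding dimension five}

For $n\in\G(S)$, let $\sigma_n$ be the largest multiple of $n$ whose support is $\{n\}$. It exists because $\supp(n)=\{n\}$ and every large integer has support $\G(S)$. A positive multiple of $n$ has support $\{n\}$ if and only if it does not exceed $\sigma_n$.

\begin{lemma}\label{pure}
Let $f\in\PF(S)$ and $m,n\in\G(S)$. If $\supp(f+m)\subseteq\{n\}$, then $f+m=\sigma_n$.
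\end{lemma}

\begin{proof}
By \eqref{basic}, $f+m$ is a positive multiple of $n$, we have $m\neq n$, and the next multiple $f+m+n$ has $m$ in its support.
\end{proof}

The following proposition is the combinatorial core of the paper. It holds in every embedding dimension.

\begin{proposition}\label{involution}
Let $b$ be a canonical number of $S$ such that $\G(S)\setminus G_b$ consists of three elements $x,y,z$. Let $p\in G_b$ and $\varphi=b-p$. Suppose that $P\subseteq\PF(S)$ satisfies
\[
\varphi-g\in P\quad\text{and}\quad \supp(w_g)\subseteq\{x,y,z\}\qquad\text{for every } g\in P.
\]
Then $|P|\leq 2$.
\end{proposition}

\begin{proof}
For $g\in P$ put $g'=\varphi-g$ and $A(g)=\supp(w_g)$. Note that $A(g)\neq\emptyset$ and $w_g=g'+p$. We call the sets $\{g,g'\}$ \emph{orbits}. By Lemma \ref{elementary}(2), every $s\in S$ with $s\leq_S b$ has its support in $\{x,y,z\}$. We first claim that
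\begin{equation}\label{star}
\text{if } \{l,m,n\}=\{x,y,z\},\ l\in A(g) \text{ and } m\in A(g'), \text{ then } \sigma_n\in\{g+l,\ g'+m\}.
\end{equation}
Indeed, $g+l\leq_S b$ and $g'+m\leq_S b$, so $\supp(g+l)\subseteq\{m,n\}$ and $\supp(g'+m)\subseteq\{l,n\}$. As in \cite[Proposition 4]{M1}, we cannot have both $m\in\supp(g+l)$ and $l\in\supp(g'+m)$, because then $\varphi=(g+l-m)+(g'+m-l)$ would lie in $S$. So \eqref{star} follows from Lemma \ref{pure}.

Let $\{l,m,n\}=\{x,y,z\}$. We say that an orbit \emph{occupies} $n$ if it has an element $g$ such that
\begin{itemize}
\item[(a)] $A(g)=\{n\}$, or
\item[(b)] $l\in A(g)$ and $m\in A(g')$.
\end{itemize}
In case (a), Lemma \ref{pure} gives $\sigma_n=g'+p=w_g$, and so $\sigma_n\not\leq_S b$. In case (b) we have $\sigma_n\leq_S b$ by \eqref{star}.

\smallskip
\noindent\emph{Step 1. Two different orbits cannot occupy the same generator.}

Suppose that they both occupy $n$. By the last observation, either both do so through (a) or both do so through (b). In the first case both orbits contain $b-\sigma_n$, which is impossible.

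In the second case, after possibly exchanging $(g,l)$ with $(g',m)$, the first orbit has an element $g$ with $\sigma_n=g+l$ and $m\in A(g')$. The second orbit has an element $h$ with $\sigma_n\in\{h+l,h+m\}$. As $h\neq g$, we get $h+m=\sigma_n=g+l$, and therefore
\[
g'+m=h'+l.
\]
This element is $\leq_S b$ because $m\in A(g')$, and by \eqref{basic} its support contains neither $m$ nor $l$. Lemma \ref{pure} gives $g'+m=\sigma_n=h+m$. Hence $h=g'$, a contradiction.

\smallskip
\noindent\emph{Step 2. Every orbit occupies some generator. An orbit with two elements occupies all of $x,y,z$, unless, up to renaming,
\begin{equation}\label{exception}
A(g)=\{x\}\quad\text{and}\quad A(g')=\{x,y\},
\end{equation}
in which case it occupies $x$ and $z$.}

If $g=g'$, then (a) applies when $|A(g)|=1$ and (b) applies otherwise. Let $g\neq g'$. If two different generators $l,m$ belonged to $A(g)\cap A(g')$, then \eqref{star} would put $\sigma_n$ in both $\{g+l,g'+m\}$ and $\{g+m,g'+l\}$. These sets are disjoint, so $|A(g)\cap A(g')|\leq 1$.

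If $A(g)$ and $A(g')$ both have at least two elements, we may thus assume that they are $\{x,y\}$ and $\{x,z\}$. The orbit then occupies all three generators through (b). Otherwise we may assume $A(g)=\{x\}$, so that the orbit occupies $x$. Since $w_g$ and $w_{g'}$ are incomparable, $A(g')\neq\{x\}$. Say $y\in A(g')$; then the orbit occupies $z$. It also occupies $y$ if $z\in A(g')$ or if $A(g')=\{y\}$. The only case left is \eqref{exception}.

\smallskip
\noindent\emph{Step 3. Conclusion.}

Assume that $|P|\geq 3$. At most one element of $P$ satisfies $g=g'$, so there are an orbit $\{g,g'\}$ with two elements and a second orbit. By Steps 1 and 2 we may assume \eqref{exception}, and the second orbit occupies only $y$. Hence it consists of a single element $h=h'$, and $A(h)$ is either $\{y\}$ or $\{x,z\}$.

Write $w_g=\sigma_x=Nx$. By Lemma \ref{elementary}(1), if $j>0$ and $jx$ is $\leq_S$ one of $b$, $w_{g'}$, $w_h$, then $j<N$, and so $\supp(jx)=\{x\}$. Two different factorizations of $w_{g'}$ would give an equality $jx=j'y$ with $j>0$ and $jx\leq_S w_{g'}$, which is therefore impossible. So $w_{g'}$ has a unique factorization, and
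\[
w_{g'}=ax+cy\qquad\text{with } 1\leq a<N,\quad c\geq 1,\quad cy\leq_S\sigma_y.
\]
The last condition holds because $cy$ has a unique factorization too.

Suppose that $A(h)=\{y\}$. Then $\sigma_y\not\leq_S b$, so every positive multiple of $y$ that is $\leq_S b$ has support $\{y\}$. Since $x,y\in A(g')$, we can write $g'+x=\beta y+\gamma z$ and $g'+y=\alpha x+\gamma' z$ with coefficients in $\mathbb N$. Then
\[
b=w_{g'}+g'=(a-1)x+(c+\beta)y+\gamma z=(a+\alpha)x+(c-1)y+\gamma' z.
\]
Thus $(\alpha+1)x\leq_S b$ and $(\beta+1)y\leq_S b$, and the supports of these two elements are $\{x\}$ and $\{y\}$. On the other hand,
\[
(\beta+1)y+\gamma z=g'+x+y=(\alpha+1)x+\gamma' z.
\]
If $\gamma\geq\gamma'$, this puts $y$ in the support of $(\alpha+1)x$. Otherwise it puts $x$ in the support of $(\beta+1)y$. Both are contradictions.

Therefore $A(h)=\{x,z\}$. The argument used for $w_{g'}$ gives
\[
w_h=a'x+dz\qquad\text{with } a',d\geq 1,\quad dz\leq_S\sigma_z.
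\]
By \eqref{star}, $\sigma_z$ is either $g+x$ or $g'+y$. Accordingly,
\[
b=(N-1)x+\sigma_z\qquad\text{or}\qquad b=ax+(c-1)y+\sigma_z.
\]
In both cases $ax+dz\leq_S b$. Since $w_h\not\leq_S b$, it follows that $a'>a$. By \eqref{star} again, $\sigma_y$ is either $h+x$ or $h+z$, so
\[
b=(a'-1)x+dz+\sigma_y\qquad\text{or}\qquad b=a'x+(d-1)z+\sigma_y.
\]
In both cases $w_{g'}=ax+cy\leq_S b$, which contradicts Lemma \ref{elementary}(1).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a nearly Gorenstein numerical semigroup with embedding dimension five.
\begin{enumerate}
\item If $S$ is not almost symmetric, then $t(S)\leq 4$.
\item If $S$ is almost symmetric and has more than one {\rm NG}-vector, then $t(S)\leq 5$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $S$ has an NG-vector different from $(\F(S),\dots,\F(S))$. We assume that $t(S)\geq 5$, and we show that $t(S)=5$ and that $S$ is almost symmetric.

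By Proposition \ref{known}(2) there is a canonical number $b$ such that $G_b$ contains two generators $p$ and $q$. By Corollary \ref{codim2},
\begin{equation}\label{two}
|G_c|\leq 2\quad\text{for every canonical number } c.
\end{equation}
In particular $G_b=\{p,q\}$. Let $x,y,z$ be the other generators, and put
\[
Q=\PF(S)\setminus\{b-p,\ b-q\}.
\]
By Lemma \ref{elementary}, $\emptyset\neq\supp(w_g)\subseteq\{x,y,z\}$ for every $g\in Q$.

\smallskip
\noindent\emph{Step 1. Each of $x+y$, $x+z$ and $y+z$ has a unique factorization.}

Proposition \ref{antichain}, with $I=\{p,q\}$ and $n=z$, gives three pairwise incomparable elements whose supports lie in $\{x,y\}$. At most one of them is a multiple of $x$ and at most one is a multiple of $y$, so one of them is $\geq_S x+y$. Hence $\supp(x+y)=\{x,y\}$. A second factorization of $x+y$ would then involve only $x$ or only $y$, and this contradicts the minimality of the generators. The other two sums are treated in the same way.

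\smallskip
\noindent\emph{Step 2. Up to exchanging $p$ and $q$, the number $\varphi=b-p$ is such that $n+\varphi$ is canonical for every $n\in\{p,x,y,z\}$.}

For $n\in\{x,y,z\}$, let $f_n$ be the entry of the NG-vector that corresponds to $n$, so that $b_n=f_n+n$ is canonical. The elements $b_x-f_y$ and $b_y-f_x$ belong to $M(S)$ by Lemma \ref{elementary}(1), and their sum is $x+y$. By Step 1, $b_x-f_y$ is either $x$ or $y$. This means that
\[
f_x=f_y\qquad\text{or}\qquad b_x=b_y,
\]
and the same holds for the other two pairs. If $f_x,f_y,f_z$ were not all equal, one of them would differ from both the others. We would get $b_x=b_y=b_z$, against \eqref{two}. So they have a common value $\varphi$.

Suppose that $\varphi\in Q$, and say $x\in\supp(w_\varphi)$. Then $b_x=\varphi+x\leq_S b$. In the equality
\[
p=(b-b_x)+\bigl(b_x-(b-p)\bigr)
\]
the first summand lies in $S$, and the second lies in $M(S)$ because $b_x$ is canonical and $b-p\in\PF(S)$. Since $p$ is a minimal generator, $b=b_x$. Then $x\in G_b$, which is false. Hence $\varphi\in\{b-p,b-q\}$, and we may assume that $\varphi=b-p$.

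\smallskip
\noindent\emph{Step 3. If $g\in Q$, then $\varphi-g\in\PF(S)$.}

We have $\varphi-g\notin S$, because $\varphi$ and $g$ are distinct pseudo-Frobenius numbers. By Step 2, $\varphi-g+n\in S$ for $n\in\{p,x,y,z\}$. For the last generator choose $n\in\supp(w_g)\subseteq\{x,y,z\}$. Since $n+\varphi$ is canonical and $b-q\in\PF(S)$,
\[
\varphi-g+q=(w_g-n)+\bigl(n+\varphi-(b-q)\bigr)\in S.
\]

\smallskip
\noindent\emph{Step 4. Conclusion.}

Let $P=Q\setminus\{q-p\}$ and $g\in P$. The pseudo-Frobenius number $\varphi-g$ differs from $b-p$, $b-q$ and $q-p$, because $g$ differs from $0$, $q-p$ and $b-q$ respectively. Thus $\varphi-g\in P$, and Proposition \ref{involution} gives $|P|\leq 2$. Since $|Q|=t(S)-2\geq 3$, it follows that $q-p\in\PF(S)$ and $t(S)=5$.

Finally, for every $f\in\PF(S)$ we have $w_f\in M(S)$, and so
\[
q+\varphi-f=(q-p)+w_f\in S.
\]
Together with Step 2, this shows that $(\varphi,\dots,\varphi)$ is an NG-vector. By Proposition \ref{known}, $\varphi=\F(S)$ and $S$ is almost symmetric.
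\end{proof}

The next examples show that in Theorem \ref{main}(1) the bound is attained, almost symmetric semigroups must be excluded, and the analogous bound $\nu-1$ fails for $\nu=6$.

\begin{example}\label{examples}
{\bf 1.} Let $S=\langle 9,10,11,12,13\rangle$. Its elements are $0$, the generators, and all the integers from $18$ on. Hence $\PF(S)=\{14,15,16,17\}$, and $(17,16,15,14,14)$ is an NG-vector. Since $13+17-16=14\notin S$, the semigroup is not almost symmetric, and its type is $4$.

\noindent{\bf 2.} Let $S=\langle 14,15,17,19,20\rangle$. Its elements are $0$, the generators, and all the integers from $28$ on except $41$. Hence $\PF(S)=\{16,18,23,25,41\}$. As $16+25=18+23=41$, the semigroup is almost symmetric, and its type is $5$.

\noindent{\bf 3.} By \cite[Remark 2.11]{MS1}, the semigroup $S=\langle 64,68,73,77,84,93\rangle$ is nearly Gorenstein of type $9$, with $\F(S)=403$ and $394\in\PF(S)$. It is not almost symmetric, because $73+403-394=82\notin S$.
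\end{example}

\begin{remark}
The same tools give the bound $t(S)\leq 3$ for $\nu=4$, including the almost symmetric case that \cite{MS1} takes from \cite{M1}. If some canonical number has $|G_b|\geq 2$, apply Corollary \ref{codim2}. Otherwise $S$ is almost symmetric by Proposition \ref{known}, and Proposition \ref{involution} applies with $b=\F(S)+n_1$, $p=n_1$ and $P=\PF(S)\setminus\{\F(S)\}$.
\end{remark}

Let $n(S)$ be the number of elements of $S$ smaller than $\F(S)$. Wilf's conjecture states that $\F(S)+1\leq \nu\, n(S)$. For nearly Gorenstein semigroups with $\nu=4$ it was deduced in \cite[Remark 2.11]{MS1} from the bound on the type. For $\nu=5$ the same deduction needs exactly the bound $4$.

\begin{corollary}
Every nearly Gorenstein numerical semigroup with embedding dimension five satisfies Wilf's conjecture.
\end{corollary}

\begin{proof}
Almost symmetric semigroups satisfy the conjecture by a result of Barucci \cite{B}. In the other case, \cite[Theorem 20]{FGH} and Theorem \ref{main} give $\F(S)+1\leq (t(S)+1)\,n(S)\leq 5\,n(S)$.
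\end{proof}

\section{Almost symmetric semigroups and their relations}

Let $\nu=5$ and write $k[S]=T/I_S$, where $T=k[X_1,\dots,X_5]$ and $X_i$ corresponds to $n_i$. We denote by $\rho(S)$ the minimal number of generators of $I_S$.

\begin{proposition}\label{relations}
If $S$ is almost symmetric with embedding dimension five, then $\rho(S)\geq 3t(S)-2$.
\end{proposition}

\begin{proof}
Put $R=k[S]$ and $u=t(S)-1$, and let $\omega$ be the monomial fractional ideal with exponents in $K(S)$, which is a canonical module of $R$. Since $S$ is almost symmetric, $K(S)\setminus S=\PF(S)\setminus\{\F(S)\}$, and there is an exact sequence of $T$-modules
\[
0\longrightarrow R\longrightarrow \omega\longrightarrow k^{u}\longrightarrow 0 .
\]
Let $\beta_i=\dim_k\Tor_i^T(R,k)$, so that $\beta_0=1$, $\beta_1=\rho(S)$ and $\beta_4=u+1$. The minimal free resolution of $\omega$ is dual to that of $R$, hence $\dim_k\Tor^T_i(\omega,k)=\beta_{4-i}$. If $r_i$ is the rank of the map $\Tor^T_i(R,k)\to\Tor^T_i(\omega,k)$, the long exact sequence gives
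\[
\binom{5}{i}u=(\beta_{4-i}-r_i)+(\beta_{i-1}-r_{i-1}),
\]
where $\beta_{-1}=r_{-1}=0$. For $i=0,1,2$ we obtain in turn
\[
r_0=1,\qquad \beta_3=5u+r_1,\qquad \beta_2=10u-\beta_1+r_1+r_2 .
\]
Substituting in $1-\beta_1+\beta_2-\beta_3+\beta_4=0$ yields $2\beta_1=6u+2+r_2$. Therefore $\rho(S)\geq 3u+1=3t(S)-2$.
\end{proof}

Equality holds for $\langle 5,6,7,8,9\rangle$, which has maximal embedding dimension, and hence type $4$ and ten minimal relations. Combining the proposition with Theorem \ref{main}, we see where a counterexample to \cite[Question 4.2]{MS1} would have to lie.

\begin{corollary}\label{remaining}
Let $S$ be nearly Gorenstein with embedding dimension five and $t(S)\geq 6$. Then $S$ is almost symmetric, $\rho(S)\geq 16$, and no difference of two minimal generators belongs to $\PF(S)\setminus\{\F(S)\}$.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{main}(1) and Proposition \ref{relations}. Suppose that $n_i-n_l\in\PF(S)\setminus\{\F(S)\}$. By almost symmetry $f=\F(S)-(n_i-n_l)$ is a pseudo-Frobenius number, and $f+n_i=\F(S)+n_l$ is canonical. Replacing the $i$-th entry of $(\F(S),\dots,\F(S))$ with $f$ gives a second NG-vector, against Theorem \ref{main}(2).
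\end{proof}

\section{Remaining questions}

What is left of \cite[Question 4.2]{MS1} is the inequality $t(S)\leq 5$ for almost symmetric semigroups with five generators. A computation of Garc\'ia-S\'anchez, reported in \cite{M2}, confirms it when all the generators are at most $200$. By Corollary \ref{remaining}, it would follow from a positive answer to the next question.

\begin{question}
Does every almost symmetric numerical semigroup with embedding dimension five have at most $15$ minimal relations?
\end{question}

In embedding dimension six, the canonical number provided by Proposition \ref{known}(2) may leave four generators outside $G_b$. Proposition \ref{involution} then no longer applies, and the third semigroup of Example \ref{examples} shows that the type can reach $9$.

\begin{question}
What is the optimal upper bound for the type of a nearly Gorenstein numerical semigroup with embedding dimension six that is not almost symmetric?
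\end{question}

\end{document}
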